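\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\supp}{supp}

\title{An Elementary Proof of the Topological Schaefer Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological dichotomy theorem of Schnider and Weber [arXiv:2307.03446] asserts that the boolean constraint satisfaction problems (CSPs) on the hard side of Schaefer's classification are exactly those whose projected solution spaces realize all compact semi-algebraic sets. We give a short proof that uses no algebraic topology and quotes only the triangulation theorem. The Horn, dual-Horn, 2-SAT and affine cases are settled together by one extremal argument: the solution space cannot be a circle, because the solution farthest from a suitable base point would lie in a square. For CSPs with constants we obtain the theorem as stated. Without constants, we show that the original statement is false for the hard CSPs that are invariant under complementation, such as not-all-equal 3-SAT, and we prove it for all others.
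\end{abstract}

\section{Introduction}

How complicated can the set of solutions of a computational problem be? For point configurations with a prescribed order type, Mn\"ev~\cite{mnev} showed that it can be as complicated as an arbitrary semi-algebraic set. The question also makes sense for discrete problems. The satisfying assignments of a boolean formula induce a subgraph of the hypercube, whose connectivity was studied by Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{gkmp}. Schnider and Weber~\cite{sw,swSocg} added the higher-dimensional faces to this graph and asked which topological spaces arise. Their answer is phrased in terms of the following classification.

\begin{theorem}[Schaefer~\cite{schaefer}]\label{thm:schaefer}
Let $S$ be a finite set of logical relations, and consider these conditions.
\begin{enumerate}
\item Every $R\in S$ contains $(0,\ldots,0)$.
\item Every $R\in S$ contains $(1,\ldots,1)$.
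\item (Horn) Every $R\in S$ has a CNF with at most one positive literal per clause.
\item (Dual-Horn) Every $R\in S$ has a CNF with at most one negative literal per clause.
\item (2-SAT) Every $R\in S$ has a CNF with at most two literals per clause.
\item (Affine) Every $R\in S$ is the solution set of a system of linear equations over $GF(2)$.
\end{enumerate}
The problem $SAT(S)$ is in $\mathsf{P}$ if one of the conditions 1--6 holds, and the problem with constants $SAT_C(S)$ is in $\mathsf{P}$ if one of the conditions 3--6 holds. All remaining problems are \NP-complete.
\end{theorem}

We call a CSP \emph{hard} if it is one of these remaining problems. Hardness thus just means that the listed conditions fail, and no complexity theory enters our proofs.

\subsection{Preliminaries and Results}

A \emph{logical relation} is a non-empty\footnote{This convention, used for example in~\cite{gkmp}, is not spelled out in~\cite{sw}, but Theorem~\ref{thm:schaefer} relies on it: adding the empty relation to $S$ would destroy condition~1 while $SAT(S)$ stays trivial. We need it only to remove constants (Lemma~\ref{lem:constants}). Part~(a) of Theorem~\ref{thm:main} and the ``only if'' direction of part~(b) hold without it.} subset of $\{0,1\}^k$, where $k\ge1$. An instance $\Phi$ of $SAT(S)$ consists of finitely many boolean variables and a conjunction of constraints $R(\xi_1,\ldots,\xi_k)$, where $R\in S$ and the $\xi_i$ are variables, possibly repeated. In $SAT_C(S)$, the $\xi_i$ may also be $0$ or $1$. We write $\Sat(\Phi)$ for the set of satisfying assignments.

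\begin{definition}[Definable set]
A set $X\subseteq\{0,1\}^d$ is \emph{definable} in a CSP if it arises from $\Sat(\Phi)$, for some instance $\Phi$, by deleting a set of coordinates. In other words, $X=\{x\mid\exists y\colon\Phi(x,y)\}$.
\end{definition}

\begin{definition}[Projection-universality~\cite{sw}]
For $X\subseteq\{0,1\}^d$, the \emph{induced cubical complex} $I(X)$ is the union of those faces of $[0,1]^d$ that have all their vertices in $X$. A CSP is \emph{projection-universal} if every compact semi-algebraic set is homeomorphic to $I(X)$ for some set $X$ definable in it.
\end{definition}

The \emph{complement} $\bar x$ of a vector $x$ is obtained by flipping all its bits. The set $S$ is \emph{complementive} if $x\in R$ implies $\bar x\in R$ for every $R\in S$. We prove the following.

\begin{theorem}\label{thm:main}
Let $S$ be a finite set of logical relations.
\begin{enumerate}
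\item[(a)] $SAT_C(S)$ is projection-universal if and only if it is hard.
\item[(b)] $SAT(S)$ is projection-universal if and only if it is hard and $S$ is not complementive.
\end{enumerate}
\end{theorem}

This is the main theorem of~\cite{sw}, except that the words ``and $S$ is not complementive'' are missing there. They cannot be omitted: not-all-equal 3-SAT is hard, but without constants it does not realize a space of three points (Section~\ref{sec:noconstants}).

\subsection{Discussion}

\paragraph{Earlier proofs}
Most of the work in~\cite{sw} goes into the tractable side. Schnider and Weber bound the homology of unions of solution spaces of single clauses, separately for 2-SAT and Horn clauses. They pass to intersections by an induction over Mayer--Vietoris sequences, treat the affine case on its own, and handle projections in three further lemmas. Meyer~\cite{meyer} proved a related dichotomy, up to homotopy equivalence, for all finite domains, using cyclic polymorphisms. Meyer and Opr\v{s}al~\cite{mo} gave another proof of its tractable side, building on work of Taylor and of Larose and Z\'adori on homotopy groups. Those results reach far beyond the boolean domain. Our argument does not, but it needs neither homology, nor homotopy groups, nor the theory of Taylor operations.

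\paragraph{Origins of the ingredients}
Looking at a vertex farthest from a base point is a familiar device in metric graph theory. It yields the corner peelings of median graphs of Chalopin and Chepoi~\cite{cc}; see also Chalopin, Chepoi, Moran and Warmuth~\cite{ccmw} for conditional antimatroids. Our Lemma~\ref{lem:square} is a form of the quadrangle condition from that theory, and it rests on classical closure properties~\cite{schaefer,jeavons}, which were applied to solution graphs in~\cite{gkmp}. What we add is the observation that this device replaces all the algebraic topology in the dichotomy. The universality half consists of known constructions, which we credit as they appear and prove in full.

\paragraph{The role of constants}
The proof in~\cite{sw} assumes that every 3-SAT formula is definable in every hard CSP. Without constants this fails for complementive $S$, which is the source of the exception in part~(b). Our correction refers to the arXiv version of July 2023. The abstract of the conference version~\cite{swSocg} speaks of four conditions, which corresponds to part~(a).

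\subsection{Proof Techniques and Paper Overview}

In Section~\ref{sec:universality}, a rescaling turns any simplicial complex into a complex $I(X)$, and three small gadgets show that a hard CSP with constants defines every set $X$. In Section~\ref{sec:nonuniversality}, we name one space that each non-universal CSP misses. It is the circle under conditions 3--6, the empty space under conditions 1--2, and three points for complementive $S$.

\section{Topological Universality}\label{sec:universality}

The only result we use without proof is the triangulation theorem.

\begin{fact}[{\cite[Theorem 9.2.1]{bcr}}]\label{fact:triangulation}
Every compact semi-algebraic set is homeomorphic to the geometric realization of a finite simplicial complex.
\end{fact}

The vertex set in the next lemma is the one used in~\cite{sw}. We supply an explicit homeomorphism.

\begin{lemma}\label{lem:cubical}
Every compact semi-algebraic set is homeomorphic to $I(X)$ for some $d\geq 1$ and some $X\subseteq\{0,1\}^d$.
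\end{lemma}
\begin{proof}
For the empty set take $X=\emptyset$. Otherwise, let $K$ be a triangulation with vertices $1,\ldots,d$, and let $X$ consist of the indicator vectors of the non-empty faces of $K$. For $p\in[0,1]^d$, the vertices of the smallest face of the cube containing $p$ are the indicator vectors of the sets $A$ with $\{i\mid p_i=1\}\subseteq A\subseteq\supp p$. Hence
\[I(X)=\{p\in[0,1]^d \mid \supp p\in K,\ \textstyle\max_i p_i=1\}.\]
The standard realization of $K$ has the same description, with $\sum_i p_i=1$ in place of $\max_i p_i=1$. The maps $p\mapsto p/\sum_i p_i$ and $p\mapsto p/\max_i p_i$ between the two are continuous and mutually inverse.
\end{proof}

Next comes Schaefer's expressibility theorem. Our proof is a condensed form of the classical gadget argument~\cite{schaefer,cks}.

\begin{lemma}\label{lem:express}
If $SAT_C(S)$ is hard, then every set $X\subseteq\{0,1\}^d$, $d\ge1$, is definable in it.
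\end{lemma}
\begin{proof}
Definability is preserved by conjunction, by existential quantification, and by substituting variables or constants for variables. Since $X$ has a CNF, it suffices to define all clauses.

Fix a shortest CNF for each $R\in S$, and consider one of its clauses $C$. The literals of $C$ have distinct variables. Each of them is the only true literal of $C$ for some tuple of $R$, as it could be deleted otherwise. Select some literals of $C$, make the others false by substituting constants in $R$, and existentially quantify the variables outside $C$. This gives:
\begin{quote}
$(\ast)$\quad a definable relation on the variables of the selected literals that holds when exactly one of these literals is true, and fails when none is.
\end{quote}

\emph{Negation.} As condition 3 fails, some clause has two positive literals. By $(\ast)$ we can define a binary relation containing $01$ and $10$ but not $00$. As condition 4 fails, we can likewise define one containing $01$ and $10$ but not $11$. Their conjunction is $x\neq y$. From now on we may therefore also substitute negated variables.

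\emph{Clauses with at most two literals.} As condition 6 fails, some $R\in S$ is not a coset of a linear subspace, so there are $a,b,c\in R$ with $a\oplus b\oplus c\notin R$. Define $Q(x,y,z)$ by substituting, as the $i$-th argument of $R$,
\[a_i,\qquad a_i\oplus x,\qquad a_i\oplus y,\qquad\text{or}\qquad a_i\oplus z,\]
according to whether $(a_i\oplus b_i,\,a_i\oplus c_i)$ is $00$, $10$, $01$, or $11$. The assignments $000,101,011,110$ produce $a,\,b,\,c,\,a\oplus b\oplus c$, so $Q$ contains the first three but not $110$. Now take
\[\exists z\,Q(x,y,z)\ \text{ if }111\notin Q,\qquad \exists y\,Q(x,y,z)\ \text{ if }100\notin Q,\qquad Q(1,y,z)\ \text{ if }111,100\in Q.\]
In each case this binary relation misses exactly one pair, namely $11$, $10$ and $10$, respectively. It is thus a clause with two literals. Negating and identifying variables gives all clauses with one or two literals.

\emph{Longer clauses.} As condition 5 fails, $(\ast)$ and negation give a ternary relation $T$ containing $100$, $010$ and $001$ but not $000$. Then
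\[x_1\vee x_2\vee x_3\iff\exists y_1,y_2,y_3\colon\ T(y_1,y_2,y_3)\wedge\bigwedge_{i=1}^3(\neg y_i\vee x_i).\]
All remaining clauses follow by negation and induction, since $\ell_1\vee\dots\vee\ell_k$ is equivalent to $\exists y\colon(\ell_1\vee\ell_2\vee y)\wedge(\neg y\vee\ell_3\vee\dots\vee\ell_k)$.
\end{proof}

To remove the constants, we use the standard formula whose solutions are the maps $\{0,1\}\to\{0,1\}$ preserving $S$; compare~\cite{jeavons}.

\begin{lemma}\label{lem:constants}
If $SAT(S)$ is hard and $S$ is not complementive, then every set definable in $SAT_C(S)$ is definable in $SAT(S)$.
\end{lemma}
\begin{proof}
Take two new variables $z_0,z_1$ and let
\[B(z_0,z_1):=\bigwedge_{R\in S}\ \bigwedge_{(t_1,\ldots,t_k)\in R}R(z_{t_1},\ldots,z_{t_k}).\]
Clearly $B(0,1)$ is true. The statements $B(0,0)$, $B(1,1)$ and $B(1,0)$ say that condition 1 holds, that condition 2 holds, and that $S$ is complementive, respectively, so they are false. We can thus replace the constants $0,1$ in any instance by $z_0,z_1$, add the constraints of $B$, and project $z_0,z_1$ away.
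\end{proof}

If $SAT(S)$ is hard, then so is $SAT_C(S)$. The three lemmas therefore prove both ``if'' directions of Theorem~\ref{thm:main}.

\section{Absence of Topological Universality}\label{sec:nonuniversality}

We first treat conditions 3--6, with or without constants, and then the two obstructions that exist only without constants. The last subsection records a by-product that Theorem~\ref{thm:main} does not need.

\subsection{Absence of Circles}

Distances below are Hamming distances, and \emph{neighbors} are vertices at distance one. Two distinct neighbors $a,b$ of a vertex $v$ span a square of the hypercube, whose fourth vertex is $a\oplus b\oplus v$.

\begin{lemma}\label{lem:square}
Let $S$ satisfy one of the conditions 3--6, and let $X\subseteq\{0,1\}^d$ be non-empty and definable in $SAT_C(S)$. Then there is a base point $o\in\{0,1\}^d$ with the following property: if $a,b\in X$ are distinct neighbors of $v\in X$, and both are closer to $o$ than $v$ is, then $a\oplus b\oplus v\in X$.
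\end{lemma}
\begin{proof}
Under condition 3, 4, 5 or 6, the set $X$ is closed under the coordinatewise operation
\[a\wedge b,\qquad a\vee b,\qquad \maj(a,b,c),\qquad\text{or}\qquad a\oplus b\oplus c,\]
respectively, where $\maj$ is the majority. Indeed, closure passes to intersections and projections, so it is enough to check a single clause or equation, whose type is not changed by substituting constants or identifying variables. If two solutions of a Horn clause both satisfy its positive literal, so does their meet. Otherwise one of them satisfies a negative literal, and again so does their meet. Dual-Horn clauses are symmetric. Among three solutions of a clause with at most two literals, two satisfy the same literal, and then so does the majority. Finally, the sum of three solutions of a linear equation over $GF(2)$ is a solution.

Let $o=(0,\ldots,0)$ under condition 3, let $o=(1,\ldots,1)$ under condition 4, and let $o$ be any element of $X$ under conditions 5 and 6. Under condition 6 the claim is immediate. In the other three cases $\maj(a,b,o)\in X$, because $\maj(a,b,o)$ equals $a\wedge b$ under condition 3 and $a\vee b$ under condition 4. Let $a$ and $b$ differ from $v$ in the coordinates $i$ and $j$, respectively. As they are closer to $o$, we have $a_i=o_i$ and $b_j=o_j$, and in all other coordinates both agree with $v$. So $\maj(a,b,o)$ is $v$ with the coordinates $i$ and $j$ flipped, which is $a\oplus b\oplus v$.
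\end{proof}

\begin{lemma}\label{lem:circle}
If $S$ satisfies one of the conditions 3--6 and $X$ is definable in $SAT_C(S)$, then $I(X)$ is not homeomorphic to a circle. Hence neither $SAT_C(S)$ nor $SAT(S)$ is projection-universal.
\end{lemma}
\begin{proof}
Suppose that $I(X)$ is a circle. Then it contains no square, so it is a graph, and this graph is a cycle. Let $v\in X$ be farthest from the base point $o$ of Lemma~\ref{lem:square}. Every edge of the hypercube changes the distance to $o$ by exactly one, so both neighbors of $v$ on the cycle are closer to $o$. By Lemma~\ref{lem:square}, the square they span with $v$ lies in $I(X)$, a contradiction.
\end{proof}

\subsection{Absence of Universality Without Constants}\label{sec:noconstants}

\begin{lemma}\label{lem:noconstants}
If $S$ satisfies condition 1 or 2, or is complementive, then $SAT(S)$ is not projection-universal.
\end{lemma}
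\begin{proof}
Under condition 1 or 2 every instance has a solution, so the empty space is not realized.

If $S$ is complementive, then every set $X\subseteq\{0,1\}^d$ definable in $SAT(S)$ is closed under $x\mapsto\bar x$. Suppose that $I(X)$ consists of three points. Then it has no edges, so $|X|=3$ and in particular $d\geq1$. But then complementation splits $X$ into pairs, a contradiction.
\end{proof}

Lemmas~\ref{lem:circle} and~\ref{lem:noconstants} give both ``only if'' directions, and the proof of Theorem~\ref{thm:main} is complete.

The exception in part~(b) does occur. The not-all-equal relation $N=\{0,1\}^3\setminus\{000,111\}$ violates conditions 1 and 2. Since $I(N)$ is a cycle of length six, it also violates conditions 3--6 by Lemma~\ref{lem:circle}. So $SAT(\{N\})$ is hard, and by Lemma~\ref{lem:noconstants} it is not projection-universal.

\subsection{Contractibility of the Components}

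The earlier proofs show more than the absence of circles, namely that the higher homology vanishes~\cite{sw} or that all components are contractible~\cite{meyer,mo}. In our setting, both follow by removing the farthest vertex repeatedly, as in a corner peeling~\cite{cc,ccmw}.

\begin{corollary}
If $S$ satisfies one of the conditions 3--6 and $X$ is definable in $SAT_C(S)$, then $I(X)$ is homotopy equivalent to a finite discrete space.
\end{corollary}
\begin{proof}
We prove this by induction on $|X|$ for all sets $X$ with the property of Lemma~\ref{lem:square}, the empty set being trivial. Reflect the cube so that $o=(0,\ldots,0)$, and let $v\in X$ be farthest from $o$. The set $X'=X\setminus\{v\}$ still has the property. Let $J=\{i\mid v-e_i\in X\}$, where $e_i$ is the $i$-th unit vector. The vertices $v-e_i$ with $i\in J$ are all the neighbors of $v$ in $X$. If $J=\emptyset$, then $I(X)$ is $I(X')$ together with an isolated point.

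Otherwise, the property and induction on $|A|$ give $v-\sum_{i\in A}e_i\in X$ for all $A\subseteq J$. These vertices span a face $F$ that contains every face of $I(X)$ through $v$. Hence $I(X)=I(X')\cup F$, and $F\cap I(X')$ is the set of $p\in F$ for which $m(p):=\min_{i\in J}p_i$ is zero. The maps $p\mapsto p-t\,m(p)\sum_{i\in J}e_i$ on $F$, for $t\in[0,1]$, extend by the identity to a deformation retraction of $I(X)$ onto $I(X')$.
\end{proof}

\end{document}
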